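\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{Simpler proofs of two extremal results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of two theorems of Conlon, Fox and Sudakov, one on independent arithmetic progressions in sparse graphs and one on joints in graphs with few cliques. The first proof needs no estimates for primes or sifted sets, and the second needs no removal lemma. Both are self-contained and give explicit constants.
\end{abstract}

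\section{Introduction}

The paper~\cite{CFS} of Conlon, Fox and Sudakov consists of six independent studies in extremal combinatorics. We reprove, at full strength, the main theorems of the first two. The other four are not treated here.

In Section~\ref{sec:ind}, we prove that a graph on $[n]=\{1,\dots,n\}$ with at most a small multiple of $n^2/(k^2\log k)$ edges has an independent $k$-term arithmetic progression~\cite[Theorem 2.2]{CFS}. The original proof uses Buchstab's asymptotic formula for sifted sets when $n$ is large and Chebyshev's bound for primes when $n$ is small. We use a single weight function, whose two relevant properties follow in a few lines from unique factorization.

In Section~\ref{sec:joint}, we prove their theorem that a graph at the Tur\'an threshold, other than the Tur\'an graph, has either many cliques or an edge lying in many cliques~\cite[Theorem 3.1]{CFS}. The original proof applies the graph removal lemma and a stability theorem, extracts a large induced $r$-partite subgraph and then modifies the graph repeatedly. We leave the graph unchanged and find the edge by averaging in a maximum cut.

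The two sections do not depend on each other. Throughout, $\log$ denotes the logarithm to base $2$.

\section{Independent arithmetic progressions}\label{sec:ind}

An arithmetic progression in $[n]$ is \emph{independent} in a graph on $[n]$ if no two of its terms are adjacent. The natural way to find one is to count: take a large family of progressions in which no pair of integers is covered too often, and show that the edges cannot spoil them all. The family of all progressions is a poor choice, since a pair whose distance has many small divisors is covered too often. Conlon, Fox and Sudakov~\cite{CFS} therefore allow only common differences with no prime factor up to $k$ or, for small $n$, only prime differences. The work then lies in showing that enough differences remain.

We keep their counting scheme, but allow every difference $d$ and give it the weight
\[
w(d)=\prod_{p\mid d}\left(1-p^{-s}\right),
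\]
where $p$ runs over primes and $s>0$ is a parameter. This is the probability that $d$ survives a sieve in which each prime $p$ is used independently with probability $p^{-s}$. The function $d^sw(d)$ is Jordan's totient, and the first part of the next lemma is its classical divisor identity. The second part borrows the alternating sum from Chebyshev's work on primes~\cite{Ch}.

\begin{lemma}\label{lem:weight}
For all $s>0$ and all positive integers $D$ and $N$,
\[
\sum_{j\mid D} j^{-s}w(D/j)=1
\qquad\text{and}\qquad
\sum_{d=1}^N w(d)\ge \left(1-2^{-s}\right)N.
\]
\end{lemma}

\begin{proof}
The first sum is multiplicative in $D$, and for a prime power $D=p^a$ it equals
\[
(1-p^{-s})\left(1+p^{-s}+\dots+p^{-(a-1)s}\right)+p^{-as}=1.
\]
Now let $W(x)=\sum_{d\le x}w(d)$. Adding up the identity over all $D\le x$ gives
\[
\sum_{j\ge1}j^{-s}W(x/j)=\lfloor x\rfloor .
\]
Put $f_j=j^{-s}W(N/j)$. Taking $x=N$ and $x=N/2$, we get $\sum_j f_j=N$ and $\sum_j f_{2j}=2^{-s}\lfloor N/2\rfloor$. Since the sequence $f_j$ is nonincreasing and eventually zero,
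\[
W(N)=f_1\ge f_1-f_2+f_3-\cdots=N-2\cdot2^{-s}\lfloor N/2\rfloor\ge\left(1-2^{-s}\right)N,
\]
as claimed.
\end{proof}

We can now prove the theorem of Conlon, Fox and Sudakov, with $1/16$ in place of their unspecified constant. The necessary condition $n\ge k\ge2$ is implicit in their statement.

\begin{theorem}\label{thm:AP}
Let $n\ge k\ge2$. If $G$ is a graph on $[n]$ with
\[
e(G)<\frac{n^2}{16k^2\log k},
\]
then some $k$-term arithmetic progression in $[n]$ is independent in $G$.
\end{theorem}

\begin{proof}
We may assume that $n>4k$, as otherwise $G$ has no edges. Take $s=1/\log k$, so that $k^s=2$. As $0<s\le1$, concavity gives $1-2^{-s}\ge s/2$. Give each $k$-term progression in $[n]$ the weight $w(d)$, where $d\ge1$ is its common difference.

For $k\le b\le n$, the progressions with last term $b$ have differences $1,2,\dots,\lfloor\frac{b-1}{k-1}\rfloor$, and $\lfloor\frac{b-1}{k-1}\rfloor\ge\frac{b-k}{k}$. By the second part of Lemma~\ref{lem:weight}, the total weight of all progressions is at least
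\[
\frac s2\sum_{b=k}^n\frac{b-k}{k}\ge\frac{s(n-k)^2}{4k}\ge\frac{n^2}{8k\log k}.
\]

Now fix two integers at distance $D\ge1$. A progression containing both has difference $D/j$ for some divisor $j<k$ of $D$, and each such $j$ accounts for at most $k$ progressions. By the first part of Lemma~\ref{lem:weight}, the progressions containing both integers have total weight at most
\[
k\sum_{j\mid D,\ j<k}w(D/j)\le k\cdot k^s\sum_{j\mid D}j^{-s}w(D/j)=2k.
\]
Hence the progressions containing an edge of $G$ have total weight at most $2k\,e(G)<n^2/(8k\log k)$, so some progression contains no edge.
\end{proof}

The applications in~\cite{CFS} to \emph{rainbow} progressions, those whose terms receive distinct colors, now also have explicit constants. Let $sr(m,k)$, studied by Alon, Caro and Tuza~\cite{ACT}, be the least $n$ for which a rainbow $k$-term progression appears in every coloring of $[n]$ with color classes of size at most $m$. Let $T_k$, introduced by Jungi\'c et al.~\cite{JLMNR}, be the least $t$ for which one appears, for every $m$, in every coloring of $[tm]$ with $t$ classes of size $m$.

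\begin{corollary}\label{cor:rainbow}
For $k\ge2$, we have $sr(m,k)\le\lceil 8mk^2\log k\rceil$ and $T_k\le\lceil 8k^2\log k\rceil$.
\end{corollary}

\begin{proof}
Suppose that $n\ge8mk^2\log k$ and that $[n]$ is colored with classes of size at most $m$. Joining integers of the same color creates fewer than $nm/2\le n^2/(16k^2\log k)$ edges. The progression given by Theorem~\ref{thm:AP} is rainbow, and both bounds follow.
\end{proof}

Geneson~\cite{Gen} recently proved that $T_k=\Omega(k^2\log k)$. Thus the logarithm in Theorem~\ref{thm:AP} cannot be replaced by a function of smaller order.

\section{Joints and cliques}\label{sec:joint}

Write $T_{n,r}$ for the Tur\'an graph, the complete $r$-partite graph on $n$ vertices whose parts are as equal as possible, and $t_r(n)$ for its number of edges. A \emph{joint} is a family of cliques of the same order through a common edge. Erd\H{o}s~\cite{Er69} showed that a large graph with more than $t_r(n)$ edges has a joint consisting of $\Omega_r(n^{r-1})$ copies of $K_{r+1}$, and Bollob\'as and Nikiforov~\cite{BN} improved the constant. Mubayi~\cite{Mub} asked how large a joint must be if the total number of cliques is small, and found the asymptotic answer $n/4$ for triangles. Conlon, Fox and Sudakov~\cite{CFS} settled the general case as follows, and showed that the constant
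\[
\gamma=\left(\frac{r-1}{r^2}\right)^{r-1}
\]
is best possible.

\begin{theorem}\label{thm:joint}
Given an integer $r\ge2$ and $\eta>0$, there is $\delta>0$ with the following property. If $G\ne T_{n,r}$ has $n$ vertices, at least $t_r(n)$ edges and fewer than $\delta n^{r+1}$ copies of $K_{r+1}$, then some edge of $G$ lies in at least $(1-\eta)\gamma n^{r-1}$ copies of $K_{r+1}$.
\end{theorem}

Our proof covers all $r\ge2$ and all $n$ at once, with $\delta=c_r\eta^{2r+2}$ for an explicit $c_r>0$. As is usual in stability arguments (see, for example,~\cite{Mub}), we compare two graphs associated with a partition $V(G)=V_1\cup\dots\cup V_r$, in which empty parts are allowed. The graph $I$ consists of the edges of $G$ \emph{inside} the parts, and the graph $M$ consists of the pairs in different parts that are \emph{missing} from $G$.

We use three short lemmas. The first supplies a good partition. It is the degree majorization argument of Erd\H{o}s~\cite{Er70}, in the form used by F\"uredi~\cite{Fur}, with an error term. Balogh et al.~\cite{BBCLMS} earlier adapted the same argument to graphs with few cliques.

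\begin{lemma}\label{lem:partition}
Let $r\ge1$ and $h>0$. If $G$ has $n$ vertices and at most $h^{r+1}$ labeled copies of $K_{r+1}$, then some partition into $r$ parts satisfies $2e(I)\le e(M)+rhn$.
\end{lemma}

\begin{proof}
If $n\le h$, any partition will do, so assume that $n>h$. We use induction on $r$. For $r=1$, we have $2e(I)\le h^2\le hn$. For $r\ge2$, call a vertex \emph{heavy} if its neighborhood contains more than $h^r$ labeled copies of $K_r$. At most $h$ vertices are heavy. Among the others, choose $x$ of largest degree, and put $U=N(x)$ and $V_r=V(G)\setminus U$. Then
\[
2e(V_r)+e(V_r,U)=\sum_{v\in V_r}d(v)\le|V_r||U|+hn.
\]
Thus $2e(V_r)$ is at most $hn$ plus the number of missing pairs between $V_r$ and $U$. As $x$ is not heavy, the induction hypothesis partitions $G[U]$ into $r-1$ parts. Adding the two inequalities gives the result.
\end{proof}

The next lemma selects the edge of the joint. It replaces both the construction of an induced $r$-partite subgraph and the subsequent modifications in~\cite{CFS}.

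\begin{lemma}\label{lem:edge}
Let $I$ and $M$ be any graphs on a common vertex set with $e(M)\le e(I)=\mu^2$, where $\mu>0$. Then $I$ has an edge $vw$ such that
\[
d_M(w)\le2\mu\qquad\text{and}\qquad d_M(v)\le d_I(v)+2\mu.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices of degree greater than $2\mu$ in $M$, so $|S|\le\mu$. An edge of $I$ disjoint from $S$ would satisfy both conditions, so assume that every edge of $I$ meets $S$. Then $S$ is nonempty and
\[
\sum_{v\in S}d_M(v)\le e(M)+|S|^2\le e(I)+|S|^2\le\sum_{v\in S}\left(d_I(v)+|S|\right).
\]
Hence some $v\in S$ has $d_M(v)\le d_I(v)+\mu$. In particular, $d_I(v)>\mu\ge|S|$, so $v$ has a neighbor $w\notin S$ in $I$.
\end{proof}

As in~\cite{CFS}, the constant $\gamma$ comes from the following inequality, which is their Lemma~3.7. We include a shorter proof.

\begin{lemma}\label{lem:product}
Let $a_1,\dots,a_r\in[0,1]$, where $r\ge2$ and $a_1$ is the smallest. If $\sum_{i\ge2}(1-a_i)\le a_1$, then $\prod_{i\ge2}a_i\ge(1-1/r)^{r-1}$.
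\end{lemma}

\begin{proof}
This is clear if $a_1=0$ or $a_1\ge1-1/r$. Otherwise $t=a_1/(1-a_1)$ lies in $(0,r-1)$. Concavity of the logarithm on $[a_1,1]$ gives $a_i\ge a_1^{(1-a_i)/(1-a_1)}$. Therefore
\[
\prod_{i\ge2}a_i\ge a_1^{\,t}=(1+1/t)^{-t}\ge(1-1/r)^{r-1},
\]
since $(1+1/t)^t$ increases with $t$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:joint}}
Set $\epsilon=\eta\gamma/(2r^2)$ and $\delta=(\epsilon^2/r)^{r+1}/(r+1)!$. Every partition into $r$ parts satisfies
\begin{equation}\label{eq:surplus}
e(I)-e(M)=e(G)-\sum_{i<j}|V_i||V_j|\ge t_r(n)-\sum_{i<j}|V_i||V_j|\ge0.
\end{equation}
So Lemma~\ref{lem:partition}, with $h=\epsilon^2n/r$, gives a partition with $e(I)\le\epsilon^2n^2$. Now fix a partition minimizing $e(I)$ and write $e(I)=\mu^2$. We have $1\le\mu\le\epsilon n$, because $T_{n,r}$ is the only $r$-partite graph with $n$ vertices and at least $t_r(n)$ edges.

The parts are nearly equal. Indeed,
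\[
\sum_{i<j}|V_i||V_j|=\left(1-\frac1r\right)\frac{n^2}2-\frac12\sum_i\left(|V_i|-\frac nr\right)^2,
\]
and the same identity for $T_{n,r}$ gives $t_r(n)\ge(1-1/r)n^2/2-r/2$. By~\eqref{eq:surplus}, it follows that $\sum_i(|V_i|-n/r)^2\le2\mu^2+r\le r^2\mu^2$. In particular, $|V_i|\ge n/r-r\mu$ for every $i$.

Take the edge $vw$ from Lemma~\ref{lem:edge}, say inside $V_1$, and put
\[
A_i=N(v)\cap V_i,\qquad a_i=\min\left\{1,\frac{|A_i|+r\mu}{n/r}\right\}.
\]
Moving $v$ to another part cannot decrease $e(I)$, so $|A_1|\le|A_i|$ and hence $a_1\le a_i$ for all $i$. The bound on $|V_i|$ gives $(1-a_i)n/r\le|V_i|-|A_i|$, and so
\[
\frac nr\sum_{i\ge2}(1-a_i)\le d_M(v)\le|A_1|+2\mu\le|A_1|+r\mu.
\]
Thus $\sum_{i\ge2}(1-a_i)\le a_1$ if $a_1<1$, and this is trivially true if $a_1=1$. Lemma~\ref{lem:product} yields $\prod_{i\ge2}(a_in/r)\ge\gamma n^{r-1}$. Since $|A_i|\ge a_in/r-r\mu$ and both $|A_i|$ and $a_in/r$ lie in $[0,n]$, replacing the factors one at a time gives
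\[
\prod_{i\ge2}|A_i|\ge\gamma n^{r-1}-r(r-1)\mu n^{r-2}.
\]

A tuple $(x_2,\dots,x_r)\in A_2\times\dots\times A_r$ forms a $K_{r+1}$ with $v$ and $w$ unless one of the pairs $wx_i$ or $x_ix_j$ lies in $M$. This excludes at most $d_M(w)n^{r-2}+e(M)n^{r-3}\le3\mu n^{r-2}$ tuples, where we used $e(M)\le\mu^2\le\mu n$. As $r(r-1)+3\le2r^2$, the edge $vw$ lies in at least
\[
\gamma n^{r-1}-2r^2\mu n^{r-2}\ge(1-\eta)\gamma n^{r-1}
\]
copies of $K_{r+1}$.
\end{proofof}

\end{document}
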